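\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\anti}{\EuScript{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{dg-Hecke duality from the projection formula}}
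\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schneider and Sorensen determined the cohomology of a derived smooth dual as a module over the Hecke $\Ext$-algebra $E^*$. We deduce their theorem, for every $p$-adic Lie group and every unbounded complex, from the projection formula and Poincar\'e duality. No formula for the product of $E^*$ is needed. The anti-multiplicativity of the involution on $E^*$, which is an input to the original proof, becomes a consequence. We also give a short proof of their description of the tensor product, without model structures.
\end{abstract}

\section{Introduction and background}

\subsection{Notation}

Let $k$ be a field of characteristic $p$, let $G$ be a $d$-dimensional $p$-adic Lie group, and let $U \subseteq G$ be a torsion free open pro-$p$ subgroup. For $h \in G$ put $U_h := U \cap hUh^{-1}$. For an open subgroup $K \subseteq G$ we write $\Mod(K)$ for the category of smooth $K$-representations over $k$, and $D(K)$ for its unbounded derived category. The letters $V$ and $W$ usually stand for complexes, $h^*$ is the cohomology of a complex, and $|x|$ is the degree of a homogeneous element. Unadorned tensor products are over $k$ and follow the Koszul sign rule.

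\subsection{Smooth representations and dg Hecke modules}

Put $\X := \ind_U^G(k)$, and choose injective resolutions $\X \to \mathcal{I}$ and $k \to \mathcal{C}$ in $\Mod(G)$. The dg Hecke algebra and the Yoneda algebra are
\[
  H_U^\bullet := \End^\bullet_{\Mod(G)}(\mathcal{I})^{op}
  \qquad\text{and}\qquad
  E^* := \Ext^*_{\Mod(G)}(\X,\X).
\]
Write $\mathbf{i}$ and $\mathbf{p}$ for homotopically injective and homotopically projective resolutions. Schneider \cite[Thm.~9]{DGA} proved that the adjoint functors
\begin{equation}\label{f:HT}
  H(V) := \Hom^\bullet_{\Mod(G)}(\mathcal{I},\mathbf{i}V)
  \qquad\text{and}\qquad
  T(M) := \mathcal{I} \otimes_{H_U^\bullet} \mathbf{p}M
\end{equation}
are quasi-inverse equivalences between $D(G)$ and the derived category $D(H_U^\bullet)$ of left dg modules. The cohomology of $H(V)$ is $H^*(U,V) = \Ext^*_{\Mod(G)}(\X,V)$, on which $E^*$ acts from the right by composition.

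The category $D(G)$ carries the tensor product $\otimes$ and the derived smooth dual
\[
  V^\vee := R\underline{\Hom}(V,k) = \varinjlim_K \Hom^\bullet_{\Mod(K)}(V,\mathcal{C}),
\]
with $K$ running over the compact open subgroups \cite[\S 3]{SS1}. In \cite{SS2} Schneider and Sorensen describe both operations in terms of Hecke modules. This note gives simpler proofs of their two main theorems. We use the definitions of \cite{SS2}, but none of its results.

\subsection{A summary of the results}

The duality theorem involves a linear involution $\sigma := \anti \otimes \chi_G$ of $E^*$, recalled in Section \ref{subsec:action}. Here $\anti$ inverts double cosets and $\chi_G$ is the duality character of $G$. For a graded right $E^*$-module $M$, let $\Delta_{\gr}(M)$ be the graded space with $\Hom_k(M^{d-i},k)$ in degree $i$, and let $\tau \in E^*$ operate on it by
\begin{equation}\label{f:dual-action}
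  (f \cdot \tau)(y) := (-1)^{|\tau||y|} f\big(y \cdot \sigma(\tau)\big).
\end{equation}
This is \cite[Def.~2.20]{SS2}, also denoted there by $\Hom_k^{\gr}(M,k)[-d]^{\anti \otimes \chi_G}$.

\begin{thmA}[{\cite[Thm.~A]{SS2}}]
The map $\sigma$ is an anti-involution of the graded algebra $E^*$, and for $V$ in $D(G)$ there is a natural isomorphism of graded right $E^*$-modules
\[
  H^*(U,V^\vee) \simeq \Delta_{\gr}\big(H^*(U,V)\big).
\]
\end{thmA}

The proof in \cite{SS2} first treats $V = \X$, by showing that $\sigma$ is dual to the exchange of factors on $\Ext^*_{\Mod(G)}(\X \otimes \X,k)$. That step uses a second involution, a refinement of the Yoneda pairing, and a trace map on $\Ext$-groups with finite support. Passing from there to $E^*$-linearity requires the anti-multiplicativity of $\sigma$, which rests on the explicit product formula of Ollivier and Schneider \cite[Props.~5.3 and 6.1]{OS}.

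We need none of these steps. The algebra $E^*$ is spanned by classes $[h,a]$ with $h \in G$ and $a \in H^*(U_h,k)$. Each of them is a corestriction, so the naturality of corestriction tells us how it acts on $H^*(U,V)$ for every $V$ (Lemma \ref{lem:action}). A four-line computation then shows that its adjoint under the cup product pairing is $\sigma[h,a]$ (Proposition \ref{prop:adjoint}). This is the required $E^*$-linearity. Since taking adjoints reverses products, it also proves that $\sigma$ is anti-multiplicative. Beyond general homological algebra we quote only the facts (P) and (G) of Section \ref{subsec:operations}. They concern pro-$p$ groups and involve no Hecke action.

The ingredients have precedents. For ordinary Hecke operators, that is for $E^0$, computing the adjoint by the projection formula is classical. See \cite[Thm.~3.3]{GS} for discrete groups, and \cite{Koz}, \cite[\S 2]{SS1} and \cite[\S 5.1]{Dow} for the corresponding statements about $p$-adic groups. The argument of \cite[\S 2]{SS1} is the closest to ours: it is the case $a = 1$ of Proposition \ref{prop:adjoint}. The description of a derived Hecke operator by pullback, cup product and pushforward is Venkatesh's \cite[\S 2]{Ven}, for the cohomology of arithmetic manifolds. The point of this note is that these two ideas together suffice for all of Theorem A. For the anti-involution and the duality properties of $E^*$ itself, see \cite{OS} and \cite{KOS}. Heyer and Mann \cite[Props.~5.5.4 and 5.5.6]{HM} obtain the anti-involution from a six-functor formalism. Their construction also lifts it to $H_U^\bullet$, a refinement which is not part of Theorem A and which we do not address.

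The second theorem involves a dg $(H_U^\bullet, H_U^\bullet \otimes H_U^\bullet)$-bimodule $H_U^\bullet(2)$, recalled in Definition \ref{def:H2}.

\begin{thmB}[{\cite[Thm.~B]{SS2}}]
For $V$ and $W$ in $D(G)$ there is a natural isomorphism in $D(H_U^\bullet)$
\[
  H_U^\bullet(2) \otimes^L_{H_U^\bullet \otimes H_U^\bullet} \big(H(V) \otimes H(W)\big) \simeq H(V \otimes W).
\]
\end{thmB}

In \cite{SS2} the comparison map is built from Schn\"urer's dg functorial fibrant replacement for unbounded complexes \cite{Schn}, and is shown to be an isomorphism by a d\'evissage in each variable. We work with $T$ in place of $H$. The statement then reduces to the associativity of tensor products, and only the bounded below complex $\mathcal{I} \otimes \mathcal{I}$ needs an equivariant injective resolution.

\section{The duality functor on cohomology}

\subsection{Operations on cohomology}\label{subsec:operations}

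Let $L \subseteq K$ be compact open subgroups of $G$, and let $V$ and $W$ be complexes in $\Mod(G)$. A $K$-invariant cocycle $v$ of $V$ has a class in $H^*(K,V)$. Every class arises in this way once $V$ is replaced by $\mathbf{i}V$. Indeed $\mathbf{i}V$ stays homotopically injective over $K$, because $\ind_K^G$ is exact. On invariant cocycles the usual operations are as follows.
\begin{itemize}
  \item[--] Restriction from $K$ to $L$ is $v \mapsto v$. \emph{We omit it from the notation.}
  \item[--] Corestriction $\cores^L_K : H^*(L,V) \to H^*(K,V)$ is $v \mapsto \sum_{g \in K/L} gv$.
  \item[--] Conjugation $h_* : H^*(K,V) \to H^*(hKh^{-1},V)$, for $h \in G$, is $v \mapsto hv$.
  \item[--] The cup product $H^*(K,V) \times H^*(K,W) \to H^*(K,V \otimes W)$ is $(v,w) \mapsto v \otimes w$.
  \item[--] For $f \in \Ext^*_{\Mod(G)}(V,W)$, represented by a cocycle in $\Hom^\bullet_{\Mod(G)}(\mathbf{i}V,\mathbf{i}W)$, the map $f_* : H^*(K,V) \to H^*(K,W)$ is $v \mapsto f(v)$.
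\end{itemize}
The standard rules can be read off from these formulas. The cup product is associative, graded commutative, and compatible with conjugation. The map $f_*$ commutes with restriction, corestriction and conjugation, and $f_*(x \cup a) = f_*(x) \cup a$ for $a \in H^*(K,k)$. For $x \in H^*(L,V)$ and $y \in H^*(K,W)$ we have the projection formulas
\begin{equation}\label{f:projection}
  \cores^L_K(x) \cup y = \cores^L_K(x \cup y), \qquad
  y \cup \cores^L_K(x) = \cores^L_K(y \cup x).
\end{equation}

We quote two facts.
\begin{itemize}
  \item[(P)] A torsion free open pro-$p$ subgroup $K \subseteq G$ is a Poincar\'e group of dimension $d$. Thus $H^d(K,k)$ is one-dimensional, the cup product $H^i(K,k) \times H^{d-i}(K,k) \to H^d(K,k)$ is a perfect pairing of finite dimensional spaces for every $i \in \mathbb{Z}$, and $\cores^L_K : H^d(L,k) \to H^d(K,k)$ is bijective for every open subgroup $L \subseteq K$. This is due to Lazard and Serre (\cite[V.2.5.8]{Laz}, \cite{Ser}, \cite[I.4.5]{CG}); extend scalars from $\mathbb{F}_p$ to $k$.
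  \item[(G)] The trivial representation $k$ is a compact generator of $D(U)$. That is, $\Hom_{D(U)}(k,-)$ commutes with direct sums, and a strictly full triangulated subcategory which contains $k$ and is closed under direct sums is all of $D(U)$. This is \cite[Lem.~4 and Prop.~6]{DGA} for the group $U$.
\end{itemize}

The subgroups $K$ in (P) are stable under conjugation and finite intersection. Hence corestriction identifies all the spaces $H^d(K,k)$ with a single line, on which $G$ acts by conjugation through a character $\chi_G$. This is the duality character of \cite[\S 2]{SS1}, and it is trivial on $U$. Fixing a basis of the line gives isomorphisms $t_K : H^d(K,k) \to k$ with
\begin{equation}\label{f:trace}
  t_K \circ \cores^L_K = t_L
  \qquad\text{and}\qquad
  t_{hKh^{-1}} \circ h_* = \chi_G(h)\, t_K .
\end{equation}
We extend $t_K$ by zero to the other degrees.

\subsection{The action of the Yoneda algebra}\label{subsec:action}

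Let $e_g \in \X$ be the characteristic function of $gU$. It defines a class $e_g = g_* e_1$ in $H^0(gUg^{-1},\X)$. Frobenius reciprocity identifies $f \in \Ext^*_{\Mod(G)}(\X,V)$ with $x = f_*(e_1) \in H^*(U,V)$. In particular $E^* = H^*(U,\X)$, and in these terms the right action is
\begin{equation}\label{f:action}
  x \cdot \tau = f_*(\tau) \qquad\text{for $\tau \in H^*(U,\X)$}.
\end{equation}

\begin{definition}
For $h \in G$ and $a \in H^*(U_h,k)$ put $[h,a] := \cores^{U_h}_U(e_h \cup a) \in E^*$.
\end{definition}

\begin{lemma}\label{lem:action}
For $V$ in $D(G)$ and $x \in H^*(U,V)$ we have
\[
  x \cdot [h,a] = \cores^{U_h}_U(h_* x \cup a).
\]
\end{lemma}
\begin{proof}
Write $x = f_*(e_1)$. Then $f_*(e_h) = h_* x$. Now apply \eqref{f:action} and move $f_*$ past the corestriction and the cup product with $a$.
\end{proof}

We next recall the definition of $\sigma$ and evaluate it on these classes. As a $U$-representation, $\X \otimes \mathcal{C}^n$ is the direct sum, over $h \in U \backslash G/U$, of the injective objects $\ind_{U_h}^U(\mathcal{C}^n)$. It is therefore acyclic for $H^0(U,-)$, and $E^* = h^*\big((\X \otimes \mathcal{C})^U\big)$. The elements of $(\X \otimes \mathcal{C})^U$ are the sums $\sum_{g \in G/U} e_g \otimes F(g)$, where $F : G/U \to \mathcal{C}$ has finite support and satisfies $F(ug) = uF(g)$ for $u \in U$. The maps $\anti$ and $\sigma = \anti \otimes \chi_G$ are induced by
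\[
  (\anti F)(g) := gF(g^{-1})
  \qquad\text{and}\qquad
  (\sigma F)(g) := \chi_G(g)^{-1} (\anti F)(g).
\]
These are the definitions of \cite[\S 2.2]{SS2}, where they are written in terms of the function $g \mapsto g^{-1}F(g)$ in $\ind_U^G(\mathcal{C})$.

Every cocycle $F$ is a finite sum of cocycles supported on single double cosets. Those supported on $UhU$ are exactly the sums $\sum_{u \in U/U_h} u(e_h \otimes c)$, where $c = F(h)$ is a $U_h$-invariant cocycle of $\mathcal{C}$. Such a sum represents $[h,a]$, with $a$ the class of $c$. So \emph{the classes $[h,a]$ span $E^*$}. For this $F$, the cocycle $\anti F$ is supported on $Uh^{-1}U$ and has the value $h^{-1}c$ at $h^{-1}$. Therefore
\begin{equation}\label{f:sigma}
  \anti[h,a] = [h^{-1},h_*^{-1}a]
  \qquad\text{and}\qquad
  \sigma[h,a] = \chi_G(h)\,[h^{-1},h_*^{-1}a].
\end{equation}
In particular $\sigma^2 = 1$. So far $\sigma$ is only a graded linear map.

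\begin{remark}
We follow the displayed definition $\anti \otimes \chi_G = (\chi_G^{-1}\cdot) \circ \anti$ of \cite{SS2}. It gives the factor $\chi_G(h)$ in \eqref{f:sigma}, in agreement with the degree zero case in \cite[\S 2]{SS1}. In the sentence preceding \cite[Rem.~2.16]{SS2} the factor is printed as $\chi_G(h^{-1})$; there $h$ has to be read as indexing the double coset of the image.
\end{remark}

\subsection{The $E^*$-equivariance of the cup product pairing}

Fix $V$ in $D(G)$, and let $\ev : V^\vee \otimes V \to \mathcal{C} \simeq k$ be the evaluation map. For $K$ as in (P) define
\[
  \langle x,y \rangle_K := t_K\big(\ev_*(x \cup y)\big)
  \qquad\text{for $x \in H^*(K,V^\vee)$ and $y \in H^*(K,V)$}.
\]
Since $\ev$ is $G$-equivariant, \eqref{f:projection}, \eqref{f:trace} and graded commutativity give
\begin{gather}
  \langle \cores^L_K x, y \rangle_K = \langle x,y \rangle_L , \qquad
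  \langle x, \cores^L_K y \rangle_K = \langle x,y \rangle_L , \label{f:rule-cores} \\
  \langle h_* x, h_* y \rangle_{hKh^{-1}} = \chi_G(h) \langle x,y \rangle_K , \label{f:rule-conj} \\
  \langle x \cup a, y \rangle_K = (-1)^{|a||y|} \langle x, y \cup a \rangle_K
  \qquad\text{for $a \in H^*(K,k)$}. \label{f:rule-cup}
\end{gather}
In \eqref{f:rule-cores} the class being corestricted lives on $L$ and the other one on $K$.

\begin{proposition}\label{prop:adjoint}
For homogeneous $x \in H^*(U,V^\vee)$, $y \in H^*(U,V)$ and $\tau \in E^*$ we have
\[
  \langle x \cdot \tau, y \rangle_U = (-1)^{|\tau||y|} \langle x, y \cdot \sigma(\tau) \rangle_U .
\]
\end{proposition}
\begin{proof}
We may assume $\tau = [h,a]$. Put $\epsilon := (-1)^{|a||y|}$ and note that $U_h = hU_{h^{-1}}h^{-1}$. Then
\begin{align*}
  \langle x \cdot [h,a], y \rangle_U
  &= \langle h_* x \cup a,\ y \rangle_{U_h}
     && \text{by Lemma \ref{lem:action} and \eqref{f:rule-cores}} \\
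  &= \epsilon\, \langle h_* x,\ y \cup a \rangle_{U_h}
     && \text{by \eqref{f:rule-cup}} \\
  &= \epsilon\, \chi_G(h) \langle x,\ h_*^{-1} y \cup h_*^{-1} a \rangle_{U_{h^{-1}}}
     && \text{by \eqref{f:rule-conj}} \\
  &= \epsilon\, \chi_G(h) \langle x,\ y \cdot [h^{-1},h_*^{-1}a] \rangle_U
     && \text{by \eqref{f:rule-cores} and Lemma \ref{lem:action}}.
\end{align*}
By \eqref{f:sigma} this is the assertion.
\end{proof}

\subsection{Proof of Theorem A}

We first extend Poincar\'e duality from $k$ to arbitrary complexes. For a single representation this goes back to Tate and Verdier (cf.\ \cite[\S 2]{SS1}).

\begin{lemma}\label{lem:perfect}
For every $i \in \mathbb{Z}$ the map
\[
  \zeta_V : H^i(U,V^\vee) \longrightarrow \Hom_k\big(H^{d-i}(U,V),k\big), \qquad x \longmapsto \langle x,- \rangle_U ,
\]
is bijective.
\end{lemma}
\begin{proof}
The complex $V^\vee$ is homotopically injective, since $\Hom^\bullet_{\Mod(G)}(-,V^\vee) = \Hom^\bullet_{\Mod(G)}(- \otimes V,\mathcal{C})$ preserves acyclicity. Its $U$-invariants are $\Hom^\bullet_{\Mod(U)}(V,\mathcal{C})$. Hence $H^*(U,V^\vee) = \Ext^*_{\Mod(U)}(V,k)$, and $\ev_*(x \cup y)$ is the Yoneda composite $x \circ y$. Up to sign, the map in question is therefore the value at $W = V[d-i]$ of
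\[
  \theta_W : \Hom_{D(U)}(W,k[d]) \longrightarrow \Hom_k\big(\Hom_{D(U)}(k,W),k\big), \qquad
  \theta_W(x)(y) := t_U(x \circ y).
\]
This is a natural transformation of contravariant cohomological functors on $D(U)$. Both functors turn direct sums into products, the second one by (G). So the $W$ for which all the $\theta_{W[n]}$ are bijective form a strictly full subcategory closed under direct sums, which is triangulated by the five lemma. It contains $k$ by (P), and so it is $D(U)$ by (G).
\end{proof}

\begin{theorem}\label{thm:dual}
For homogeneous $\tau,\tau' \in E^*$ we have $\sigma(\tau\tau') = (-1)^{|\tau||\tau'|}\sigma(\tau')\sigma(\tau)$. For $V$ in $D(G)$ the map
\[
  \zeta_V : H^*(U,V^\vee) \longrightarrow \Delta_{\gr}\big(H^*(U,V)\big)
\]
is an isomorphism of graded right $E^*$-modules, natural in $V$.
\end{theorem}
\begin{proof}
The map $\zeta_V$ is natural by construction and bijective by Lemma \ref{lem:perfect}. In view of \eqref{f:dual-action}, Proposition \ref{prop:adjoint} says that $\zeta_V(x \cdot \tau) = \zeta_V(x) \cdot \tau$.

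For the first assertion take $V = \X$, so that $H^*(U,V) = E^*$. For any homogeneous $x \in H^*(U,\X^\vee)$, three applications of Proposition \ref{prop:adjoint} give
\[
  \langle x, \sigma(\tau\tau') \rangle_U
  = \langle x \cdot \tau\tau', 1 \rangle_U
  = \langle x \cdot \tau, \sigma(\tau') \rangle_U
  = (-1)^{|\tau||\tau'|} \langle x, \sigma(\tau')\sigma(\tau) \rangle_U .
\]
By Lemma \ref{lem:perfect} the linear forms $\langle x,- \rangle_U$ separate the elements of $E^*$.
\end{proof}

This proves Theorem A. Taking $V = T(M)$ gives its version for dg modules, \cite[Thm.~2.23]{SS2}.

\begin{corollary}
For $M$ in $D(H_U^\bullet)$ put $\Delta(M) := H(T(M)^\vee)$. Then $h^*(\Delta(M)) \simeq \Delta_{\gr}(h^*(M))$ as graded right $E^*$-modules, naturally in $M$.
\end{corollary}

\begin{remark}
It also follows that the untwisted map $\anti$ is an anti-involution. Let $\gamma : E^* \to E^*$ be pointwise multiplication by $\chi_G$, so that $\gamma[h,a] = \chi_G(h)[h,a]$. By Lemma \ref{lem:action}, an element $\tau$ acts on $H^*(U,\X \otimes \chi_G) = E^*$ as right multiplication by $\gamma(\tau)$. Letting $\tau\tau'$ act on $1$ shows that $\gamma(\tau\tau') = \gamma(\tau)\gamma(\tau')$. Finally $\anti = \gamma \circ \sigma$.
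\end{remark}

\section{The tensor product of dg modules}

Abbreviate $A := H_U^\bullet$ and $B := A \otimes A$. The complex $\mathcal{I} \otimes \mathcal{I}$ is a right dg $B$-module, and this structure commutes with $G$.

\begin{definition}\label{def:H2}
An equivariant resolution of $\mathcal{I} \otimes \mathcal{I}$ is a homotopically injective complex $Q$ in $\Mod(G)$, with a right dg $B$-module structure commuting with $G$, together with a $G$-equivariant and $B$-linear quasi-isomorphism $\phi : \mathcal{I} \otimes \mathcal{I} \to Q$. Given one, we form the dg $(A,B)$-bimodule
\[
  H_U^\bullet(2) := \Hom^\bullet_{\Mod(G)}(\mathcal{I},Q).
\]
\end{definition}

In \cite[Def.~3.2]{SS2} the complex $Q$ is the value at $\mathcal{I} \otimes \mathcal{I}$ of Schn\"urer's dg resolution functor. The map $\phi$ is then a component of a dg natural transformation, and so is $B$-linear. We prove Theorem B for every equivariant resolution, which includes that one. The standard Godement type construction gives an elementary alternative.

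\begin{lemma}
Equivariant resolutions exist.
\end{lemma}
\begin{proof}
For $Y$ in $\Mod(G)$ let $S(Y)$ be the space of smooth vectors, under right translation, among all maps $G \to Y$. It is injective, because $\Hom_{\Mod(G)}(-,S(Y)) = \Hom_k(-,Y)$, and $y \mapsto (g \mapsto gy)$ embeds $Y$ into it. Repeating this with the successive cokernels gives an injective resolution $Y \to (S^\bullet(Y),\delta)$ which is a $k$-linear functor of $Y$.

The complex $(Z,\partial) := \mathcal{I} \otimes \mathcal{I}$ lives in degrees $\geq 0$. Put $Q^n := \bigoplus_{i+j=n} S^j(Z^i)$, with differential $S^j(\partial) + (-1)^i\delta$. This is a bounded below complex of injectives, and the augmentation $\phi : Z \to Q$ is a quasi-isomorphism. Applying the functors $S^j$ to graded endomorphisms defines a homomorphism of dg algebras $\End^\bullet_{\Mod(G)}(Z) \to \End^\bullet_{\Mod(G)}(Q)$ compatible with $\phi$. This provides the $B$-action.
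\end{proof}

The next argument uses the usual calculus of dg bimodules (cf.\ \cite[\S 6]{Kel}).

\begin{theorem}\label{thm:tensor}
For any equivariant resolution, and for $M$ and $N$ in $D(A)$, there is a natural isomorphism in $D(G)$
\[
  T\big(H_U^\bullet(2) \otimes^L_B (M \otimes N)\big) \simeq T(M) \otimes T(N).
\]
\end{theorem}
\begin{proof}
Fix a homotopically projective resolution $R \to H_U^\bullet(2)$ of dg $(A,B)$-bimodules. For every left dg $B$-module $P$ the functor
\[
  \Hom^\bullet_A(R \otimes_B P,-) = \Hom^\bullet_{A \otimes B^{op}}\big(R,\Hom^\bullet_k(P,-)\big)
\]
preserves acyclicity. So $R \otimes_B P$ is homotopically projective over $A$, and $T(R \otimes_B P) \simeq \mathcal{I} \otimes_A R \otimes_B P$. The case $P = B$ shows that the $B$-linear evaluation map $\mathcal{I} \otimes_A R \to Q$ represents the counit $TH(Q) \to Q$ of the equivalence \eqref{f:HT}. Hence it is a quasi-isomorphism.

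Now take $P := \mathbf{p}M \otimes \mathbf{p}N$. It is homotopically projective over $B$, since $\Hom^\bullet_B(P,-) = \Hom^\bullet_A(\mathbf{p}M,\Hom^\bullet_A(\mathbf{p}N,-))$. Thus $- \otimes_B P$ preserves quasi-isomorphisms, and $R \otimes_B P$ represents $H_U^\bullet(2) \otimes^L_B (M \otimes N)$. We obtain quasi-isomorphisms of complexes in $\Mod(G)$
\[
  \mathcal{I} \otimes_A R \otimes_B P
  \xrightarrow{\ \sim\ } Q \otimes_B P
  \xleftarrow{\ \sim\ } (\mathcal{I} \otimes \mathcal{I}) \otimes_B P
  \cong (\mathcal{I} \otimes_A \mathbf{p}M) \otimes (\mathcal{I} \otimes_A \mathbf{p}N).
\]
The outer terms are the two sides of the assertion. All the maps are natural in $\mathbf{p}M$ and $\mathbf{p}N$, since $Q$ and $R$ are fixed.
\end{proof}

Theorem B follows by taking $M = H(V)$ and $N = H(W)$ and applying $H$.

\begin{thebibliography}{Schn}

\bibitem[Dow]{Dow}
Dowd CJ: \emph{The $3$-adic Steinberg block and a categorical $3$-adic local Langlands correspondence for $\mathrm{GL}_2(\mathbb{Q}_3)$}. arXiv:2610.25055.

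\bibitem[GS]{GS}
Grunewald F., Singhof W.: \emph{Another point in homological algebra: Duality for discontinuous group actions}. arXiv:0901.2417.

\bibitem[HM]{HM}
Heyer C., Mann L.: \emph{6-functor formalisms and smooth representations}. arXiv:2410.13038.

\bibitem[Kel]{Kel}
Keller B.: \emph{Deriving DG categories}. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 27, 63--102 (1994).

\bibitem[Koz]{Koz}
Kozio{\l} K.: \emph{Hecke module structure on first and top pro-$p$-Iwahori cohomology}. arXiv:1708.03013.

\bibitem[KOS]{KOS}
Kozio{\l} K., Ollivier R., Stockton J.: \emph{Parahoric Hecke Ext-algebras in characteristic $p$}. arXiv:2407.15699.

\bibitem[Laz]{Laz}
Lazard M.: \emph{Groupes analytiques $p$-adiques}. Publ.\ Math.\ IH\'ES 26 (1965).

\bibitem[OS]{OS}
Ollivier R., Schneider P.: \emph{The modular pro-$p$ Iwahori-Hecke Ext-algebra}. Proc.\ Symp.\ Pure Math.\ 101, 255--308 (2019).

\bibitem[DGA]{DGA}
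Schneider P.: \emph{Smooth representations and Hecke modules in characteristic $p$}. Pacific J.\ Math.\ 279, 447--464 (2015).

\bibitem[SS1]{SS1}
Schneider P., Sorensen C.: \emph{Duals and admissibility in natural characteristic}. Represent.\ Theory 27, 30--50 (2023).

\bibitem[SS2]{SS2}
Schneider P., Sorensen C.: \emph{dg-Hecke duality and tensor products}. arXiv:2305.08795.

\bibitem[Schn]{Schn}
Schn\"urer O.: \emph{Six operations on dg enhancements of derived categories of sheaves}. Selecta Math.\ 24, 1805--1911 (2018).

\bibitem[CG]{CG}
Serre J.-P.: \emph{Cohomologie galoisienne}. Springer Lect.\ Notes Math.\ 5.

\bibitem[Ser]{Ser}
Serre J.-P.: \emph{Sur la dimension cohomologique des groupes profinis}. Topology 3, 413--420 (1965).

\bibitem[Ven]{Ven}
Venkatesh A.: \emph{Derived Hecke algebra and cohomology of arithmetic groups}. Forum Math.\ Pi 7, e7 (2019).

\end{thebibliography}
\end{document}
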